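\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\smr}{\textsc{Sum-MR}}
\newcommand{\mmr}{\textsc{Max-MR}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\B}{\mathcal{B}}
\title{Constant-Factor Approximations for Movement Repairmen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Movement Repairmen} problem, repairmen and clients move in an $n$-point metric space, each from its own starting point and at its own speed. The latency of a client is the time at which it meets a repairman. Hajiaghayi, Khandekar, Khani and Kortsarz gave an $O(\log n)$-approximation for the total latency (\smr), and a constant approximation for the maximum latency (\mmr) when all repairmen are equally fast. We give constant-factor approximations for both objectives, with no assumption on the metric, the depots or the speeds. For \smr{} we obtain a deterministic $23$-approximation, and the same bound on the integrality gap of their LP. This is optimal up to the value of the constant unless $P=NP$. For \mmr{} we show more generally that any feasible set of individual deadlines can be met within a constant factor. The main step is a constant-factor approximation for min-max routing with several depots and nonuniform speeds, a case left open by G{\o}rtz, Molinaro, Nagarajan and Ravi.
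\end{abstract}

\section{Introduction}

The \emph{Traveling Repairman}, or minimum latency, problem asks for a walk through a set of clients that minimizes the sum of their waiting times. Blum et al.~\cite{BCC} found the first constant-factor approximation and observed that there is no PTAS unless $P=NP$. The factor was lowered by Goemans and Kleinberg~\cite{GK}, and later to $3.59$ by Chaudhuri et al.~\cite{CGRT}. Constant factors are also known for several repairmen, with one depot~\cite{FHR} or with many~\cite{CK}. For many depots, Post and Swamy~\cite{PS} achieve $8.497$. In all these results the clients stand still and the repairmen are equally fast.

Hajiaghayi, Khandekar, Khani and Kortsarz~\cite{HKKK} dropped both restrictions. Their motivation was delivery to parcel lockers, where a customer travels part of the way to the parcel.

\begin{definition}
An instance of \emph{Movement Repairmen (MR)} consists of the following, with all numbers rational.
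\begin{itemize}
\item A metric space $(V,d)$ with $n$ nodes.
\item A set $R$ of $k\ge1$ repairmen. Repairman $r$ has a depot $s_r\in V$ and a speed $v_r\ge0$.
\item A set $C$ of $m$ clients. Client $c$ has a start location in $V$, also written $c$, and a speed $v'_c\ge0$.
\end{itemize}
A solution moves every repairman and client from node to node, no faster than its speed. Waiting is allowed. The \emph{latency} of a client is the first time at which it is at the same node as some repairman. \smr{} minimizes the sum of the latencies, and \mmr{} minimizes the largest one.
\end{definition}

The main theorem of~\cite{HKKK} is an $O(\log n)$-approximation for \smr, with the same bound on the integrality gap of an LP. That paper obtains constant factors in two special cases: for \smr{} in the Euclidean plane when the client speeds are within a constant factor of each other, and for \mmr{} when the repairmen have a common speed. We know of no later improvement. Here we obtain constant factors for both problems in full generality.

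Section~\ref{sec:conn} discusses related problems and the ideas we take from them. Section~\ref{sec:results} states the results and outlines the proofs. Section~\ref{sec:sum} treats \smr. Section~\ref{sec:cover} solves a covering problem with stationary terminals, and Section~\ref{sec:max} applies it to \mmr.

\section{Connection of MR to Other Problems}\label{sec:conn}

\subsection{Connection to Minimum Latency and Facility Location}

Chakrabarty and Swamy~\cite{CS} introduced LP methods for latency problems, including one in which clients connect to facilities on a route. As noted in~\cite{HKKK}, their work gives a constant factor for a case of \smr{} with one depot and equally fast repairmen. Like them, we apply a threshold to fractional service and then cluster the clients greedily by radius. This clustering goes back to Plesn\'{\i}k~\cite{Ple} and to Shmoys, Tardos and Aardal~\cite{STA}, and it is also used in~\cite{HKKK}. Our way of concatenating tours, with geometric phases, a shifted starting scale, random directions and independent sampling, follows~\cite{GK,PS}.

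\subsection{Connection to Orienteering and Covering with Outliers}

The algorithm of~\cite{HKKK} solves its LP with an oracle for \emph{Neighborhood Prize Collecting Steiner Tree (NPCST)}, where a tree of bounded length collects the profit of every ball that it meets. The logarithmic loss comes from this oracle. We need only an oracle for profits placed on nodes, which is available from~\cite{CGRT}. The reduction uses the round-or-cut method of Carr et al.~\cite{CFLP}. It is modeled on the use of that method for center problems with outliers by Chakrabarty and Negahbani~\cite{CN} and Bajpai et al.~\cite{BCCN}.

\subsection{Connection to Min-Max Vehicle Routing}

With stationary clients, \mmr{} is a min-max routing problem. For many depots and one speed, constant factors are due to Even et al.~\cite{EGK} and Arkin, Hassin and Levin~\cite{AHL}. For one depot and many speeds, G{\o}rtz, Molinaro, Nagarajan and Ravi~\cite{GMNR} gave a constant factor, which Li~\cite{Li} recently reduced to $6$. The case of many depots and many speeds is left open in~\cite{GMNR}. The best earlier bound that we know for it is $O(\log n)$, by repeated maximum coverage. As in~\cite{EGK,GMNR}, we cut a light spanning structure into pieces and assign them by a flow. The structure itself, and the way in which the flow is used, are different.

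\section{Results and Techniques}\label{sec:results}

Our first result removes the logarithm from the main theorem of~\cite{HKKK}.

\begin{theorem}\label{thm:sum}
\smr{} has a deterministic polynomial-time $23$-approximation algorithm. Moreover, for every feasible solution of the LP of~\cite{HKKK} there is a solution of \smr{} whose cost is at most $23$ times its value.
\end{theorem}

What makes NPCST difficult is that balls of very different radii overlap. If the balls are far apart, a walk that meets some of them can be diverted to their centers at small cost. Greedy clustering produces balls that are far apart, but it is safe only among clients that receive comparable amounts of service. We therefore reverse the order of the two steps. We first take a candidate vector that records the total service of each client, summed over all repairmen. We cluster the clients whose service exceeds a threshold, and only then look for tours through the cluster centers. Either suitable tours exist, or we obtain an inequality that cuts off the candidate.

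For the maximum latency we study the following problem. A \emph{tour} of $r$ is a closed walk that starts and ends at $s_r$. It may have length zero.

\begin{definition}
An instance of \emph{Budgeted Tour Cover} consists of a metric $(V,d)$, terminals $W\subseteq V$, and repairmen $r$ with depots $s_r$ and budgets $L_r\ge0$. It is \emph{feasible} if there are walks, one from each $s_r$ and of length at most $L_r$, that together visit $W$.
\end{definition}

\begin{theorem}\label{thm:cover}
Let $K=10^5$. There is a polynomial-time algorithm that either correctly reports that an instance of Budgeted Tour Cover is infeasible, or finds for each $r$ a tour of length at most $KL_r$ such that these tours together visit $W$.
\end{theorem}

Taking $L_r=v_rT$ and searching over $T$ gives a constant-factor approximation for min-max routing with many depots and many speeds.

The natural LP has an unbounded gap here, so the proof is combinatorial. We repeatedly look for a set of repairmen who, with enlarged budgets, can visit \emph{every} terminal that any of them could reach originally. Such a set can be removed, along with those terminals, without harming feasibility. To find one we need only a single inequality between total work and total budget, in place of a Hall condition for every subset. We first obtain such an inequality for a minimum spanning tree. We then turn the tree into a hierarchy that suits all budget scales at once. The cost of each scale is paid for by the repairmen of that scale and by shortening the tree, so the losses do not accumulate.

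\begin{theorem}\label{thm:max}
Given an MR instance and a deadline $T_c$ for each client $c$, one can in polynomial time either correctly report that no solution meets all deadlines, or find a solution in which each $c$ has latency at most $8KT_c$. Moreover, \mmr{} has an $8K$-approximation algorithm for arbitrary speeds.
\end{theorem}

We make no claim that the constants are tight, and we have not tried to make $K$ small. Our proofs bypass NPCST and do not improve its approximation. We also leave open whether one constant works for every $\ell_p$ norm of the latencies.

\section{The Sum Movement Repairmen Problem}\label{sec:sum}

\subsection{Preliminaries}\label{sec:prel}

Clients that start at a depot have latency zero, so we delete them and assume that some client remains. If all repairmen have speed zero, it is optimal for each client to walk to a nearest depot. We therefore assume that some repairman has positive speed. Let $\B(c,b)$ be the set of nodes within distance $b$ of $c$.

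\begin{definition}
A set $X\subseteq C$ is \emph{$t$-coverable} if there are walks, one from each $s_r$ and of length at most $v_rt$, such that for every $c\in X$ one of them meets $\B(c,v'_ct)$. Let $u(t)$ be the minimum of $m-|X|$ over all $t$-coverable sets $X$.
\end{definition}

The function $u$ is nonincreasing. In any solution the clients of latency at most $t$ form a $t$-coverable set. Hence
\begin{equation}\label{eq:lb}
\opt\ \ge\ \int_0^\infty u(t)\,dt .
\end{equation}
This also holds in the indirect service model of~\cite{HKKK}, where a client may come to a node after a repairman has left it. Our solutions use actual meetings, so the results apply to both models.

Let $t_{\min}>0$ be the minimum of $d(c,s_r)/(v_r+v'_c)$ over pairs with $v_r+v'_c>0$. Fix a tour of a fastest repairman through all start locations of clients, and let $t_{\max}$ be the time it takes. Then $u(t)=m$ for $t<t_{\min}$, and $u(t)=0$ for $t\ge t_{\max}$. Both numbers have polynomial encoding length.

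The following clustering lemma is used for both objectives.

\begin{lemma}\label{lem:leaders}
Given $X\subseteq C$, radii $b_c\ge0$ and $\beta>1$, one can compute a set $D\subseteq X$ of \emph{leaders} and, for each $c\in X$, a node $\phi(c)$ that is a depot or the start location of a leader, with the following properties.
\begin{enumerate}[(a)]
\item $d(c,\phi(c))\le2\beta b_c$ for all $c\in X$.
\item If a walk of length $L$ from a depot meets $\B(c,b_c)$ for every $c\in D'\subseteq D$, then some walk from that depot of length at most $\frac{\beta}{\beta-1}L$ visits the start location of every $c\in D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each depot radius zero, and scan $X$ by nondecreasing radius. If $d(c,x)\le\beta(b_c+b_x)$ for some depot or earlier leader $x$, set $\phi(c)=x$. Otherwise make $c$ a leader and set $\phi(c)=c$. Part (a) holds because $b_x\le b_c$.

For (b), let $x_0=w_0$ be the depot. List $D'$ as $x_1,x_2,\dots$ in the order in which the walk first meets the balls, say at nodes $w_1,w_2,\dots$. By construction $b_{x_{i-1}}+b_{x_i}<d(x_{i-1},x_i)/\beta$. Thus $d(w_{i-1},w_i)\ge(1-1/\beta)\,d(x_{i-1},x_i)$. Summing over $i$ proves (b).
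\qed
\end{proof}

We use two known tools. The first is due to Chaudhuri et al.; see also~\cite{CKP}. It allows distinct nodes at distance zero.

\begin{theorem}[\cite{CGRT}]\label{thm:cgrt}
Fix $\epsilon>0$. Given a finite metric, nodes $s,s'$ and an integer $h$, one can find in polynomial time a tree on at least $h$ nodes, including $s$ and $s'$, whose length is at most $1+\epsilon$ times that of a shortest $s$--$s'$ path through at least $h$ nodes.
\end{theorem}

The second is the ellipsoid method, in its usual round-or-cut form.

\begin{proposition}[\cite{GLS}]\label{prop:ell}
Suppose that a procedure, given a rational point, either halts or returns a linear inequality violated by the point, of encoding length at most a known bound $\Phi$. In oracle time polynomial in $\Phi$ and the dimension, the ellipsoid method either reaches a point at which the procedure halts, or collects returned inequalities that have no common solution.
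\end{proposition}

\subsection{LP Formulation for \smr}

The LP of~\cite{HKKK} has a finite set $Q$ of time-stamps. For $t\in Q$ it has a variable $y_{c,t}\ge0$ for each client $c$, and a variable $x_{r,p,t}\ge0$ for each walk $p$ from $s_r$ of length at most $v_rt$:
\begin{equation}\tag{PLP}
\begin{aligned}
\min\quad&\textstyle\sum_{c}\sum_{t}t\,y_{c,t}\\
\text{s.t.}\quad&\textstyle\sum_p x_{r,p,t}\le1&&\forall r,t,\\
&\textstyle\sum_r\sum_{p:\,p\cap\B(c,v'_ct)\ne\emptyset}x_{r,p,t}\ge\sum_{t'\le t}y_{c,t'}\quad&&\forall c,t,\\
&\textstyle\sum_t y_{c,t}\ge1&&\forall c.
\end{aligned}
\end{equation}
We bound its gap at the end of this section, but our algorithm does not solve it. For each $t$ separately, the algorithm works with the convex hull of the indicator vectors of $t$-coverable sets, and extracts from it the objects defined next.

Let $N$ be a large integer constant. For $a=1,\dots,N-2$ put
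\[
\epsilon=\frac1N,\qquad \eta=1+\frac1{2N},\qquad \rho_a=\eta^a,\qquad \beta_a=\frac{\rho_a}{\rho_a-1}.
\]
Note that $\beta_a/(\beta_a-1)=\rho_a$.

\begin{definition}
Given $t$ and $a$, a tour of $r$ is \emph{admissible} if its length is at most $2(1+\epsilon)\rho_av_rt$. A \emph{$(t,a)$-plan} for $X\subseteq C$ consists of an explicitly listed probability distribution over admissible tours for each $r$, and a node $\phi(c)$ for each $c\in X$, such that for all $c\in X$
\[
d(c,\phi(c))\le2\beta_av'_ct\qquad\text{and}\qquad\sum_{r\in R}\Pr[\text{the tour of $r$ visits }\phi(c)]\ge\frac aN .
\]
\end{definition}

\subsection{Finding Plans in Polynomial Time}

\begin{lemma}\label{lem:cut}
Given $X$, $t$ and $a$, one can find in polynomial time either a $(t,a)$-plan for $X$, or a probability vector $\theta$ supported on $X$ such that $\theta(X')\le(a+\frac12)/N$ for every $t$-coverable set $X'$.
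\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:leaders} with $b_c=v'_ct$ and $\beta=\beta_a$. Every depot is visited by each tour of its own repairman. So to obtain a plan it suffices to visit each leader with total probability at least $a/N$. We may assume $D\ne\emptyset$.

Let $\theta$ be a probability vector on $D$. Write $\theta(p)$ for the weight of the leaders whose start locations lie on a walk $p$. Let $M_r$ be the maximum of $\theta(p)$ over walks from $s_r$ of length at most $\rho_av_rt$. Lemma~\ref{lem:leaders}(b) gives
\begin{equation}\label{eq:valid}
\theta(X')\le\sum_r M_r\qquad\text{for every $t$-coverable }X'.
\end{equation}

We can find an admissible tour $p_r$ with $\theta(p_r)\ge M_r-1/(2Nk)$ as follows. Replace each leader $c$ by $\lfloor2Nkm\,\theta_c\rfloor$ copies at the same location. This rounding loses total weight at most $1/(2Nk)$. Apply Theorem~\ref{thm:cgrt} to $s=s_r$ and the copies, for all $s'$ and $h$. Among the resulting trees of length at most $(1+\epsilon)\rho_av_rt$ and the trivial tree $\{s_r\}$, take one with the most copies, and double its edges.

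Now consider the following system in the variables $(\theta_c)_{c\in D}$ and $(z_r)_{r\in R}$:
\[
\theta,z\ge0,\quad \theta(D)=1,\quad \sum_rz_r\le\frac aN,\quad \theta(p)\le z_r\ \text{ for all admissible tours $p$ of $r$}.
\]
We use Proposition~\ref{prop:ell}. Given $(\theta,z)$, return a violated constraint of the first three kinds if there is one. Otherwise compute the tours $p_r$, and return the constraint of $p_r$ if $\theta(p_r)>z_r$ for some $r$. If there is no such $r$, halt. In that case $\sum_rM_r\le\sum_rz_r+1/(2N)\le(a+\frac12)/N$, so $\theta$ is as required by~\eqref{eq:valid}.

If the procedure never halts, we obtain an infeasible subsystem of polynomial size. Let $\mathcal P_r$ consist of the tours of $r$ in it and the trivial tour. Infeasibility implies that $\sum_r\max_{p\in\mathcal P_r}\theta(p)>a/N$ for every probability vector $\theta$ on $D$. By the minimax theorem there are distributions on the sets $\mathcal P_r$ that visit each leader with total probability at least $a/N$. An LP of polynomial size finds them.
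\qed
\end{proof}

\begin{lemma}\label{lem:plans}
Given $t$, one can find in polynomial time sets $X_{t,a}\subseteq C$ for $a=1,\dots,N-2$, and a $(t,a)$-plan for each $X_{t,a}$, such that
\begin{equation}\label{eq:plans}
\sum_{a=1}^{N-2}\bigl(m-|X_{t,a}|\bigr)\le N\,u(t).
\end{equation}
\end{lemma}

\begin{proof}
For $y\in[0,1]^C$ let $X_a(y)=\{c:y_c\ge(a+1)/N\}$. At most $N(1-y_c)$ integers lie in the interval $(Ny_c,N-1]$. Therefore
\begin{equation}\label{eq:layers}
\sum_a\bigl(m-|X_a(y)|\bigr)\le N\sum_c(1-y_c).
\end{equation}

For $h=0,1,\dots,m$ in turn, apply Proposition~\ref{prop:ell} to the following procedure. Given $y$, first check the constraints $y\in[0,1]^C$ and $\sum_c(1-y_c)\le h$. If they hold, apply Lemma~\ref{lem:cut} to each $X_a(y)$. If every call returns a plan, halt. If the call for $a$ returns $\theta$, return the inequality $\sum_c\theta_cy_c\le(a+\frac12)/N$. The current point violates it, since $\theta$ is supported on $X_a(y)$. The inequality depends on $y$ only through the set $X_a(y)$, so its encoding length has a polynomial bound independent of $y$.

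For $h=u(t)$, the indicator vector of a largest $t$-coverable set satisfies every inequality that can be returned. Hence the procedure halts for some $h\le u(t)$. At the first halt, \eqref{eq:layers} gives~\eqref{eq:plans}.
\qed
\end{proof}

We use plans at the times $t=\eta^i$, $i\in\mathbb Z$. For $t<t_{\min}$ take $X_{t,a}=\emptyset$ and trivial tours. For $t\ge t_{\max}$ take $X_{t,a}=C$ and $\phi(c)=c$, and use the fixed tour of Section~\ref{sec:prel} with probability one. Both choices satisfy~\eqref{eq:plans}. Only polynomially many times remain, and for these we use Lemma~\ref{lem:plans}.

\subsection{Rounding the Plans}

\begin{lemma}\label{lem:round}
For each $a$ and each $b\in\{0,\dots,a-1\}$, one can compute from the plans, in deterministic polynomial time, a solution of total latency at most
\[
(1+\epsilon)(1+\rho_a)^2\sum_{i\equiv b\ (\mathrm{mod}\ a)}\eta^i\bigl(m-|X_{\eta^i,a}|\bigr).
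\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_a$ and $\gamma=(1+\epsilon)\rho$. For $j\in\mathbb Z$ let $t_j=\eta^b\rho^j$ and $X_j=X_{t_j,a}$, and let $\phi_j$ be the map of the corresponding plan. Phase $j$ begins at time $\sigma_j=2\gamma t_j/(\rho-1)$, so it lasts $\sigma_{j+1}-\sigma_j=2\gamma t_j$. In this phase each repairman draws a tour from the plan, traverses it at full speed in a uniformly random direction, and then waits at the depot. Admissible tours fit into the phase. All choices are independent and are made before anybody moves.

Assign client $c$ to the first phase $J$ in which $c\in X_J$ and a drawn tour visits $\phi_J(c)$. This is no later than the first phase with $t_j\ge t_{\max}$. The client leaves at time zero, walks to $\phi_J(c)$ and waits there. It arrives by time $2\beta_at_J\le\sigma_J$, so it meets the repairman. Given the tours, and averaging over the directions, its expected latency is at most
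\[
\sigma_J+\gamma t_J=\gamma\,\frac{\rho+1}{\rho-1}\,t_J=\gamma(\rho+1)\sum_{j<J}t_j .
\]
Let $n_j$ be the expected number of clients assigned to phases after $j$. The expected total latency is then at most $\gamma(\rho+1)\sum_jt_jn_j$. This sum is finite, since $n_j\le m$ always and $n_j=0$ when $t_j\ge t_{\max}$.

If $c\in X_j$, then all tours of phase $j$ miss $\phi_j(c)$ with probability at most $e^{-a/N}\le\rho^{-2}$, independently of earlier phases. If $c\notin X_j$, we use that any probability $\pi$ satisfies $\pi\le\rho^{-2}\pi+1-\rho^{-2}$. Summing over the clients gives
\[
n_j\le\rho^{-2}n_{j-1}+(1-\rho^{-2})(m-|X_j|).
\]
Multiply by $t_j=\rho\,t_{j-1}$, sum over $j$ and rearrange:
\[
\sum_jt_jn_j\le\frac{1-\rho^{-2}}{1-\rho^{-1}}\sum_jt_j(m-|X_j|)=\frac{\rho+1}{\rho}\sum_jt_j(m-|X_j|).
\]
This proves the bound in expectation.

The meeting time arranged for $c$ is the minimum, over repairmen $r$ and phases $j$ with $c\in X_j$, of the time at which $r$ first visits $\phi_j(c)$ in phase $j$ (infinite if there is no visit). Only polynomially many of these variables matter. They are independent and have explicit distributions. The expectation of their minimum can thus be computed, also after some choices have been fixed. The method of conditional expectations now makes the construction deterministic.
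\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sum}]
Output the best of the solutions of Lemma~\ref{lem:round}, and let $\alg$ be its cost. Divide the bound of that lemma by $(1+\rho_a)^2$ and sum over all pairs $(a,b)$. By~\eqref{eq:plans},
\begin{equation}\label{eq:final}
\alg\sum_{a=1}^{N-2}\frac a{(1+\rho_a)^2}\le(N+1)\sum_{i\in\mathbb Z}\eta^iu(\eta^i)\le(N+1)(2N+1)\int_0^\infty u(t)\,dt .
\end{equation}
The last step uses that $u$ is nonincreasing and that $\eta^i-\eta^{i-1}=\eta^i/(2N+1)$. For $x=a/N$ we have $\rho_a\le e^{x/2}$, and so
\[
\frac1{1+\rho_a}\ge\frac1{1+e^{x/2}}=\frac{1-\tanh(x/4)}2\ge\frac{1-x/4}2 .
\]
Since $\int_0^1\frac x4(1-\frac x4)^2dx=\frac{67}{768}$, the sum on the left of~\eqref{eq:final} is at least $(\frac{67}{768}-o(1))N^2$ as $N\to\infty$. Hence $\alg\le(\frac{1536}{67}+o(1))\int_0^\infty u$. Because $1536/67<23$, a large enough constant $N$ gives $\alg\le23\int_0^\infty u$, which is at most $23\,\opt$ by~\eqref{eq:lb}.

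For the second statement, let $(x,y)$ be feasible for (PLP). Put
\[
y_c(t)=\min\Bigl\{1,\sum_{t'\in Q,\ t'\le t}y_{c,t'}\Bigr\},\qquad\bar u(t)=\sum_c\bigl(1-y_c(t)\bigr).
\]
Then $\bar u$ is nonincreasing and equals $m$ below $t_{\min}$. Also $1-y_c(t)\le\sum_{t'>t}y_{c,t'}$, so $\int_0^\infty\bar u$ is at most the value of $(x,y)$.

For $t_{\min}\le t<t_{\max}$ take $X_{t,a}=X_a(y(t))$. If this set is nonempty, let $q$ be the largest time-stamp not exceeding $t$. The values $x_{r,p,q}$, padded with the trivial walk, give each $r$ a distribution over walks of length at most $v_rt$. These walks meet $\B(c,v'_ct)$ with total probability at least $y_c(t)$. Divert them to the leaders by Lemma~\ref{lem:leaders} with $\beta=\beta_a$, and return to the depots. The result is a $(t,a)$-plan for $X_{t,a}$. By~\eqref{eq:layers}, inequality~\eqref{eq:plans} holds with $\bar u$ in place of $u$. The calculation above then gives a solution of cost at most $23\int_0^\infty\bar u$.
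\qed
\end{proof}

\section{Budgeted Tour Cover}\label{sec:cover}

This section proves Theorem~\ref{thm:cover}. We first show why a fractional cover is not enough.

Take a complete $h$-ary tree of height $h$ whose leaves are the terminals. A node of height $j\ge1$ has edges of length $(2h)^j$ to its children, and hosts one repairman with budget $3(2h)^j$. This repairman can visit the whole subtree of any one child. If each chooses a child uniformly, every leaf is visited with total probability one. Now multiply the budgets by any factor less than $h/3$. Each repairman is still confined to its own subtree and misses the subtree of some child. Following missed children from the root leads to an unvisited leaf.

We prepare the instance as follows. Delete the terminals that lie at depots, and then the repairmen with budget zero. Round the other budgets up to integer powers of $20$, where negative exponents are allowed. From now on $L_r$ denotes the rounded budget. The \emph{reach} of $r$ is
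\[
W_r=\{w\in W:d(s_r,w)\le L_r\}.
\]
A repairman is discarded whenever its reach is empty. A \emph{team} is a nonempty set $A$ of repairmen. We write $L(A)=\sum_{r\in A}L_r$ and $W(A)=\bigcup_{r\in A}W_r$. The length of a minimum spanning tree on $S$ is $\mst(S)$.

\subsection{Finding a Team with a Short Spanning Tree}

For $x\ge0$, an \emph{$x$-component} is a connected component of the graph on $W$ that joins terminals at distance at most $x$. A \emph{cluster} is a set that is an $x$-component for some $x$. There are fewer than $2|W|$ clusters, and Kruskal's algorithm lists them. Put $A(S)=\{r:W_r\subseteq S\}$.

\begin{lemma}\label{lem:light}
If the instance is feasible and $W\ne\emptyset$, then some cluster $S$ has $A(S)\ne\emptyset$ and $\mst(S)\le3L(A(S))$.
\end{lemma}

\begin{proof}
Fix feasible walks. Call a cluster $S$ \emph{closed} if each of its terminals is visited by a member of $A(S)$. The cluster $W$ is closed. Let $S$ be an inclusion-minimal closed cluster. Clearly $A(S)\neq\emptyset$. Let $\kappa(x)$ be the number of components of the graph on $S$ that joins terminals at distance at most $x$. By Kruskal's algorithm,
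\[
\mst(S)=\int_0^\infty(\kappa(x)-1)\,dx .
\]

Suppose $\kappa(x)\ge2$, and let $S'$ be one of the components. It is an $x$-component properly contained in $S$, so it is not closed. Since $S$ is closed, some terminal of $S'$ is visited by a repairman $r\in A(S)\setminus A(S')$. The reach of $r$ has terminals both inside and outside $S'$, and therefore $x<2L_r$.

Let $e_r(x)$ count the pairs of consecutive terminals on the walk of $r$ that are more than $x$ apart. This walk visits at most $1+e_r(x)$ components, and $\int_0^\infty e_r(x)\,dx\le L_r$. Thus for every $x$,
\[
\kappa(x)-1\le\sum_{r\in A(S):\ x<2L_r}\bigl(1+e_r(x)\bigr).
\]
Integrating gives $\mst(S)\le\sum_{r\in A(S)}(2L_r+L_r)$.
\qed
\end{proof}

\subsection{One Ordering for All Budgets}

In an ordering of terminals, a \emph{gap} is a pair of consecutive terminals, and its length is their distance. The next lemma is the central step.

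\begin{lemma}\label{lem:blocks}
Let $A$ be a team and $\Lambda=L(A)$. Suppose $W(A)\subseteq S\subseteq W$ and $\mst(S)\le3\Lambda$. One can compute in polynomial time an ordering of $S$ and a family of \emph{blocks}. Each block $g$ is a nonempty interval of the ordering with a \emph{level} $\ell_g\in\{L_r:r\in A\}$, and the same interval may occur at several levels. The following hold.
\begin{enumerate}[(i)]
\item Blocks of the same level are disjoint. If blocks of different levels intersect, the one of lower level is contained in the other.
\item Each block $g$ has diameter at most $40\ell_g$.
\item For each $r\in A$, every terminal of $W_r$ lies in a block of level $L_r$.
\item The gaps have total length at most $656\Lambda$, and $\sum_g\ell_g\le10\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale distances and budgets by a power of $20$ so that $|S|\le\Lambda<20|S|$. For each level smaller than $1$, make every terminal of $S$ a block by itself. The levels of these blocks sum to at most $|S|/19\le\Lambda$. All other levels are integers.

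Build an unweighted graph $G$ by joining every two terminals $w,w'\in S$ by a new path of $\lceil d(w,w')\rceil$ edges. Distances in $S$ are at most $3\Lambda<60|S|$, so $G$ has polynomial size. On $S$ we have $d\le d_G\le\lceil d\rceil$. For each $r\in A$ choose an \emph{anchor} in $W_r$. If $L_r\ge1$, all of $W_r$ is within $G$-distance $2L_r$ of the anchor.

We maintain a subtree $H$ of $G$. Each vertex of $H$ holds a \emph{pile}, which is a possibly empty ordered list of terminals. The piles partition $S$. Initially $H$ is the subdivided minimum spanning tree of $S$, which has at most $3\Lambda+|S|\le4\Lambda$ edges, and each terminal holds only itself. A \emph{move} takes the entire pile of a vertex and appends it to the pile of a neighbor. At the end there will be a single pile, and this is our ordering.

Define the cost of a pile as the $d_G$-length of the closed walk from its vertex through its terminals in order. The total cost is initially zero. By the triangle inequality a move raises it by at most $2$. Hence the total length of the final gaps is at most twice the number of moves.

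We perform one round for each level $\ell\ge1$, in increasing order. The invariant is that at the start of the round every terminal is within $G$-distance $\ell$ of the vertex holding it. Let $k_\ell\ge1$ be the number of members of $A$ with budget $\ell$. In this round only their anchors are used. A round has three steps.

\medskip\noindent\emph{Step 1: prune.}
Root $H$ anywhere. The height of a vertex is its largest distance in $H$ to a descendant. Delete all non-root vertices of height less than $\ell$, from the bottom up, moving the pile of each deleted vertex to its parent. Let $p$ be the number of deleted vertices. This takes $p$ moves and removes $p$ edges. Each terminal is carried at most $\ell$ steps, so it is now within distance $2\ell$ of its holder.

Let $\lambda$ be the number of non-root leaves of the pruned tree. Each has lost at least $\ell$ descendants, and these sets of descendants are disjoint. Thus
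\begin{equation}\label{eq:leaves}
\lambda\ell\le p .
\end{equation}
Call a vertex \emph{special} if it is the root, is a leaf, or has at least two children. All other vertices have degree $2$. If $\lambda\ge1$, there are at most $2\lambda$ special vertices and their degrees sum to at most $4\lambda$. If $\lambda=0$, the tree is a single vertex.

\medskip\noindent\emph{Step 2: gather.}
Call a vertex of $H$ \emph{near} if it is within $G$-distance $4\ell$ of an anchor. If $r\in A$ and $L_r=\ell$, every terminal of $W_r$ is held by a near vertex. Choose a maximal set $P$ of near vertices that are at $H$-distance more than $9\ell$ from every special vertex and more than $18\ell$ from each other. Let $Z$ consist of $P$ and the special vertices. By maximality, every near vertex is within $H$-distance $18\ell$ of $Z$.

Process the vertices whose $H$-distance from $Z$ is between $1$ and $18\ell$, farthest first. Each moves its pile to a neighbor that is closer to $Z$. Since all vertices outside $Z$ have degree $2$, the number of these moves is at most
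\begin{equation}\label{eq:moves}
18\ell\sum_{z\in Z}\deg_H(z)\le18\ell\,(2|P|+4\lambda).
\end{equation}
The blocks of level $\ell$ are the nonempty piles now held by vertices of $Z$. This gives (iii). Every terminal of $S$ is within distance $20\ell$ of its holder. This gives (ii), and also the invariant for the next round, whose level is at least $20\ell$.

\medskip\noindent\emph{Step 3: shorten.}
No pile moves in this step. From each $z\in P$ there start two paths of $9\ell$ edges in $H$, one in each direction. We call them the \emph{arms} of $z$. By the choice of $P$, arms contain no special vertex, and arms of different members of $P$ are vertex-disjoint. After Step 2 the interior vertices of all arms have empty piles.

Assign each vertex of $P$ to an anchor within $G$-distance $4\ell$. In each nonempty group, join one vertex to each of the others by a \emph{link}. The ends of a link are at $G$-distance at most $8\ell$. The links form a forest on $P$, and their number $h$ satisfies
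\begin{equation}\label{eq:links}
|P|\le h+k_\ell .
\end{equation}

Let $\bar H$ be the tree obtained from $H$ by replacing each arm with a single edge. The other edges of $\bar H$ do not touch $P$, so together with the links they form a forest. Extend this forest by arms to a spanning tree on the vertices of $\bar H$. It has as many edges as $\bar H$, so exactly $h$ arms are left out. Expand the retained arms again, and replace each link by a shortest path in $G$. We obtain a connected subgraph of $G$ that contains every vertex with a nonempty pile. Let the new $H$ be a spanning tree of it, where newly added vertices have empty piles. The number of edges has dropped by at least $h(9\ell-8\ell)=h\ell$.

\medskip\noindent\emph{Accounting.}
The round removes at least $\Delta=p+h\ell$ edges from $H$ in net. By \eqref{eq:leaves}, \eqref{eq:moves} and~\eqref{eq:links}, its number of moves is at most
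\[
p+36\ell(h+k_\ell)+72p\le73\Delta+36k_\ell\ell .
\]
We have $|Z|\le h+k_\ell+2\lambda$, also when $\lambda=0$. So the levels of the blocks of this round sum to at most $2\Delta+k_\ell\ell$.

After the last round, move all piles to a root, using one move for each remaining edge. The values $\Delta$ and the number of remaining edges sum to at most $4\Lambda$, and $\sum_\ell k_\ell\ell\le\Lambda$. Hence there are at most $73\cdot4\Lambda+36\Lambda=328\Lambda$ moves. The levels of all blocks sum to at most $8\Lambda+\Lambda+\Lambda$, including the levels below $1$. This proves (iv). Finally, piles are concatenated but never split or reordered. Every block is therefore an interval of the final ordering, and (i) holds.
\qed
\end{proof}

\subsection{A Team That Covers Its Own Reach}

\begin{lemma}\label{lem:team}
Under the hypotheses of Lemma~\ref{lem:blocks}, one can find in polynomial time a team $A'\subseteq A$ and, for each $r\in A'$, a tour of length at most $4860L_r$, such that these tours together visit $W(A')$.
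\end{lemma}

\begin{proof}
Take the ordering and blocks of Lemma~\ref{lem:blocks}. The \emph{parent} of a block $g$ is the block of least level above $\ell_g$ that contains $g$, if there is one. By (i) this defines a forest in which the children of a block are disjoint subintervals of it. Let $o_g$ be the total length of the gaps that lie within $g$ but not within a child of $g$. Each gap is counted for at most one block. Define
\[
\mu_g=o_g+80\ell_g+\sum_{g'\text{ child of }g}80\ell_{g'} .
\]
By (iv), $\sum_g\mu_g\le656\Lambda+1600\Lambda<2400\Lambda$.

Say that $r\in A$ is \emph{adjacent} to $g$ if $L_r=\ell_g$ and $W_r$ meets $g$. Build a network with the following arcs:
\begin{itemize}
\item from the source to each block $g$, with capacity $\mu_g$;
\item from each block to its parent and to its adjacent repairmen, with infinite capacity;
\item from each $r\in A$ to the sink, with capacity $2400L_r$.
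\end{itemize}
Compute a maximum flow. Let $Y$ be the set of nodes from which the sink can be reached in the residual network, and let $A'=A\cap Y$. The arcs into the sink cannot all be saturated, so $A'\ne\emptyset$. The source is not in $Y$, and the definition of $Y$ gives three facts.
\begin{enumerate}[(F1)]
\item A block adjacent to a member of $A'$ is in $Y$. So is every child of a block in $Y$.
\item The arc from the source to any block in $Y$ is saturated.
\item A block in $Y$ sends flow only to nodes in $Y$.
\end{enumerate}

For a block $g\in Y$, let $a_g$ be its total flow to repairmen and $f_g$ its flow to its parent, with $f_g=0$ if there is no parent. By (F2),
\begin{equation}\label{eq:cons}
\mu_g+\sum_{g'\text{ child of }g}f_{g'}=a_g+f_g .
\end{equation}
Give $g$ a number $n_g=\lfloor a_g/(80\ell_g)\rfloor$ of \emph{trips}. Divide each flow value from $g$ to $r$ by $80\ell_g=80L_r$. By (F3) this gives a fractional assignment in which $g$ sends at least $n_g$ units to adjacent members of $A'$, and each member receives at most $30$. By integrality of bipartite flows, all trips can be assigned to adjacent members of $A'$ so that each gets at most $30$.

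A trip of $g$ will visit terminals of $g$ that lie on a path of length at most $80\ell_g$. If $r$ is adjacent to $g$, then by (ii) all of $g$ is within distance $41L_r$ of $s_r$. A trip therefore costs at most $162L_r$, including travel from and to the depot. Thirty trips cost at most $4860L_r$.

It remains to choose the terminals of the trips. We process the blocks of $Y$ from the bottom up and maintain the following statement. \emph{After $g$ is processed, the path through its unvisited terminals, in order, has length at most $f_g$. If $f_g=0$, then $g$ has no unvisited terminal.}

Suppose this holds for the children of $g$, which are in $Y$ by (F1). Walk through $g$ from left to right. On reaching the first terminal of a child $g'$, go through the unvisited terminals of $g'$ only, and then to the last terminal of $g'$. By (ii) this portion has length at most $f_{g'}+80\ell_{g'}$. By~\eqref{eq:cons}, the path through the unvisited terminals of $g$ thus has length at most
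\[
o_g+\sum_{g'\text{ child of }g}(f_{g'}+80\ell_{g'})=a_g+f_g-80\ell_g<80\ell_gn_g+f_g .
\]
For $j=1,\dots,n_g$, the $j$th trip takes the terminals whose distance from the start, measured along this path, lies in $[80\ell_g(j-1),80\ell_gj)$. The others lie at positions in $[80\ell_gn_g,\,80\ell_gn_g+f_g)$. This interval has length $f_g$ and is empty if $f_g=0$. So the statement holds for $g$.

By (iii) and (F1), each terminal of $W(A')$ lies in a block of $Y$. Let $g$ be the block of highest level in $Y$ that contains it. Then $g$ has no parent in $Y$, so $f_g=0$ by (F3). Hence the terminal is visited.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

While $W\ne\emptyset$, do the following.
\begin{enumerate}
\item Compute the reaches and clusters of the current $W$, and discard the repairmen with empty reach.
\item Find a cluster $S$ with $A(S)\ne\emptyset$ and $\mst(S)\le3L(A(S))$. If there is none, report that the instance is infeasible.
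\item Apply Lemma~\ref{lem:team} to $S$ and $A(S)$. Fix the tours of the resulting team $A'$, and delete $A'$ and $W(A')$.
\end{enumerate}
Every iteration deletes a repairman, so the running time is polynomial. Repairmen that receive no tour stay at their depots.

Rounding the budgets up preserves feasibility. So does each iteration: in a feasible solution the members of $A'$ visit no terminal outside $W(A')$, so the other repairmen visit all remaining terminals. By Lemma~\ref{lem:light}, a report of infeasibility is therefore correct. If no report is made, all terminals are visited. Each repairman is used at most once, and its tour is at most $20\cdot4860<K$ times as long as its original budget.
\qed

\section{The \mmr{} Problem}\label{sec:max}

\begin{proof}[of Theorem~\ref{thm:max}]
Clients at depots are served at time zero. Any other client with deadline zero makes the instance infeasible, so assume that all deadlines are positive. For each integer power of two $t$, let
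\[
X_t=\{c:t/2<T_c\le t\}.
\]
At most $m$ of these sets are nonempty. For each nonempty one, apply Lemma~\ref{lem:leaders} with $b_c=v'_ct$ and $\beta=2$. Then apply Theorem~\ref{thm:cover}, with the start locations of the leaders as terminals and with budgets $L_r=2v_rt$.

If the deadlines can be met, then $X_t$ is $t$-coverable, and by Lemma~\ref{lem:leaders}(b) this covering instance is feasible. So if any call reports infeasibility, we may do the same. Otherwise the tours for $X_t$ take time at most $2Kt$, and we run them during the interval $[2Kt,4Kt]$. For different $t$ these intervals have disjoint interiors. A client $c\in X_t$ walks to $\phi(c)$, arrives by time $4t\le2Kt$, and waits. The node $\phi(c)$ is a terminal or a depot, so a repairman is there at some time in the interval. The latency of $c$ is at most $4Kt<8KT_c$.

For \mmr, give all clients the same deadline $t$. Try the powers of two in $[t_{\min},2t_{\max}]$ in increasing order, and stop at the first success. The optimum $\opt$ lies in $[t_{\min},t_{\max}]$, and every $t\ge\opt$ succeeds. We therefore stop at some $t<2\,\opt$, with maximum latency at most $4Kt<8K\cdot\opt$.
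\qed
\end{proof}

\end{document}
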